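# A short proof that the noisy XOR automaton has no successful basic i.i.d. coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bérard proved that, for small noise, no coupling of the noisy XOR cellular automaton by i.i.d. nearest-neighbour random maps is successful. We give a short, self-contained proof. It works on a time scale shorter than the inverse error rate. On that scale, a single error in the discrepancy process makes total cancellation unlikely, and a Sierpiński-triangle count shows that an error does occur.

## 1. Introduction

States lie in $\mathbb F_2=\{0,1\}$ and are added modulo 2. For $\zeta\in\mathbb F_2^{\mathbb Z}$, write
$$\zeta[x]=(\zeta(x-1),\zeta(x),\zeta(x+1)).$$
A *local update function* with parameter $p$ is a random map $F:\mathbb F_2^3\to\mathbb F_2$ such that
$$\mathbb P\big(F(a,b,c)=a+c\big)=p\qquad\text{for all }(a,b,c).$$
The joint law of its eight values is otherwise arbitrary. Given i.i.d. copies $(F_{x,t})_{x\in\mathbb Z,\,t\ge0}$, the associated *basic i.i.d. coupling* is
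$$X_0^\xi=\xi,\qquad X^\xi_{t+1}(x)=F_{x,t}\big(X^\xi_t[x]\big).$$
Put
$$\rho_t=\mathbb P\big(\exists\,\xi,\xi' \text{ such that } X_t^{\xi}(0)\ne X_t^{\xi'}(0)\big).$$

**Theorem (Bérard [1]).** *There is $p_0<1$ such that, for every $p\ge p_0$ and every local update function with parameter $p$, we have $\inf_t\rho_t>0$.*

The conclusion is stated in [1] as $\limsup_t\rho_t>0$. The two forms are equivalent because $\rho_t$ is non-increasing: if the last $t$ of $t+1$ steps already determine the state at the origin, then so do all $t+1$ steps.

### Previous work

This automaton is ergodic for all $0<p<1$ (see [5]). The theorem therefore contrasts with the monotone case, where ergodicity yields a successful basic coupling [6], and with Bérard's construction of successful couplings of a more general kind [2].

The only proof I know of is the original one [1]. It adapts Bramson and Neuhauser's proof of survival for randomly perturbed rule 90 [3]. It uses blocks of size $\varepsilon^{-3/2}$, where $\varepsilon$ is an error rate of the coupling, and its block estimate requires:

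- a classification of three generations of preimages of the zero configuration, on a hierarchy of length scales;
- a random-walk comparison for the rightmost discrepancy, with large deviation bounds;
- a repositioning algorithm;
- regularity conditions on both the discrepancies and their environment, propagated from block to block.

It concludes by domination by product measures and results on oriented percolation.

### What is new

The contribution here is a different block estimate, which needs none of these four ingredients. The difference of two coupled trajectories follows the linear XOR rule, apart from errors of rate at most $\varepsilon$. We track a *noiseless forecast* of this difference, on blocks of size $L$ with
$$L\ \ll\ 1/\varepsilon\ \ll\ L^{\log_2 3}.$$

Each error adds a known vector to the final forecast. For that forecast to vanish, the last relevant error must produce an exact cancellation. This has probability $O(\varepsilon)$ per time step, hence $O(\varepsilon L)$ in all (Lemma 2). So it suffices that *at least one* error occurs. This is likely, because an error-free trajectory offers about $L^{\log_2 3}$ opportunities for an error (Lemmas 1 and 3). A standard contour count finishes the proof. No outside result is used.

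The discrepancy process, the use of a coupling-dependent error rate, and the block strategy come from [1, 3]. So does the insight that the noise itself prevents mass cancellation. Lemma 1 is a local version of the familiar weight bound for Sierpiński codes (compare [7]). The character computation in Lemma 3 is classical (see [5]), as is the contour argument (see [4]).

## 2. Set-up

Let $\delta=1-p$, and assume $\delta\le1/5$. Let $\phi$ be rule 90, that is,
$$\phi\zeta(x)=\zeta(x-1)+\zeta(x+1).$$
Define $N(a,b,c)=F(a,b,c)+a+c$, and define $N_{x,t}$ likewise. Each value $N(u)$ is Bernoulli$(\delta)$, so
$$\varepsilon:=\max_{u,u'\in\mathbb F_2^3}\mathbb P\big(N(u)\neq N(u')\big)\le2\delta .$$
Let $\mathcal F_t$ be the $\sigma$-field generated by the $N_{x,s}$ with $s<t$.

Take two coupled trajectories $X,X'$ with deterministic initial states, and put $Y=X+X'$. Then
$$Y_{t+1}=\phi Y_t+E_t,\qquad E_t(x)=N_{x,t}(X_t[x])+N_{x,t}(X_t[x]+Y_t[x]).\tag{1}$$
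We say that there is an *error* at $(x,t)$ if $E_t(x)=1$. Given $\mathcal F_t$, the errors at time $t$ are independent, and each has probability at most $\varepsilon$.

If $\varepsilon=0$, there are no errors. A single initial discrepancy at site $t$ then gives $Y_t(0)=1$, so $\rho_t=1$. From now on, assume $\varepsilon>0$.

**The scale.** Choose $k\ge1$ with $(2/5)^{k+1}<\varepsilon\le(2/5)^k$, and set
$$L=2^k,\qquad n=3^k,\qquad T=5L,\qquad I=[-10L,10L]\cap\mathbb Z.$$
As $p\to1$, we have $k\to\infty$ uniformly in $F$. Also $\varepsilon L\le(4/5)^k$ and $\varepsilon n\ge\frac25(6/5)^k$. Hence
$$\eta:=20\,\varepsilon L+512\,L\Big(\frac5n+e^{-\varepsilon n}\Big)+e^{-\varepsilon n/48}\longrightarrow0\quad\text{as }p\to1,\text{ uniformly in }F.\tag{2}$$

**Where errors can occur.** Call $v\in\mathbb F_2^3$ *sensitive* if $\mathbb P(N(u)\ne N(u+v))\ge\varepsilon/3$ for some $u$. The insensitive vectors do not span $\mathbb F_2^3$. Otherwise any $u,u'$ would differ by a sum of at most three of them, which would give $\mathbb P(N(u)\neq N(u'))<\varepsilon$ for all $u,u'$. So there is a nonzero linear form $\lambda$ on $\mathbb F_2^3$ such that
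$$\lambda(v)=1\ \Longrightarrow\ v\text{ is sensitive}.\tag{3}$$

**The forecast.** Let $\lambda$ act on configurations by $\lambda\zeta(x)=\lambda(\zeta[x])$. This operator commutes with $\phi$. The *forecast* is the linear map
$$\Phi=\lambda\phi^{4L}.$$

**Proposition (block estimate).** *For any initial states such that $\Phi Y_0$ has a $1$ in $[-11L,11L]$,*
$$\mathbb P(\Phi Y_T\text{ vanishes on }I)\le\eta .$$

## 3. Proof of the block estimate

**Lemma 1 (Sierpiński count).** *Let $\zeta\in\mathbb F_2^{\mathbb Z}$ and $w(x,t)=\phi^t\zeta(x)$. If $w(x_0,t_0)=1$ and $t_0\ge L$, then $w$ has at least $n$ ones in the box $|x-x_0|<2L$, $|t-t_0|<L$.*

*Proof.* Let $e_1=(1,1)$, $e_2=(1,-1)$, $e_3=(-2,0)$, and $\Lambda=\mathbb Ze_1+\mathbb Ze_2$. The vectors $0,e_1,e_2,e_3$ represent the four classes of $\Lambda/2\Lambda$.

If $m$ is a power of 2, repeated squaring gives $\phi^m\zeta(x)=\zeta(x-m)+\zeta(x+m)$. So, at any point $z$ with time coordinate at least $m$,
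$$\begin{aligned}w(z)&=w(z+me_1)+w(z-me_3)\\&=w(z+me_2)+w(z-me_1)\\&=w(z+me_3)+w(z-me_2).\end{aligned}$$
If $w(z)=1$, it follows that at least two of the three pairs $\{z\pm me_i\}$ contain a one. Counting $z$ itself, we obtain three ones of the form $z+me$, with $e\in\{0,\pm e_1,\pm e_2,\pm e_3\}$ and with the three vectors $e$ distinct modulo $2\Lambda$.

Starting from $(x_0,t_0)$, branch in this way with $m=1,2,\dots,2^{k-1}$ in turn. All points reached lie in the box. The $3^k$ final points are distinct, because two branches that first separate at scale $m$ end at points that differ modulo $2m\Lambda$. ∎

Consider the trapezoid
$$\Delta=\{(x,t):0\le t<T,\ |x|+t\le18L\}.$$
The Proposition follows by adding the bounds in the next two lemmas.

**Lemma 2 (one error is enough).** *For any initial states,*
$$\mathbb P(\Delta\text{ contains an error and }\Phi Y_T\text{ vanishes on }I)\le20\,\varepsilon L .$$

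*Proof.* For $0\le t<T$, let $g_{x,t}\in\mathbb F_2^I$ be the restriction to $I$ of $\Phi\phi^{T-1-t}\mathbf 1_{\{x\}}$. Put
$$M_s=(\Phi\phi^TY_0)|_I+\sum_{t<s}\sum_xE_t(x)\,g_{x,t}.$$
By (1), $M_T=(\Phi Y_T)|_I$. Call $(x,t)$ *visible* if $g_{x,t}\ne0$. We claim:

(a) every point of $\Delta$ is visible;

(b) for fixed $t$, the map $x\mapsto g_{x,t}$ takes each nonzero value at most twice.

To see this, put $j=9L-1-t$, so that $\Phi\phi^{T-1-t}=\phi^j\lambda$. The leftmost $1$ of $\phi^j\lambda\mathbf 1_{\{x\}}$ is at $x-j+\alpha$, where $\alpha\in\{-1,0,1\}$ depends only on $\lambda$. Suppose $x\ge0$. This position is then at least $-9L$, so $(x,t)$ is visible exactly when the position lies in $I$. Hence $g_{x,t}$ determines $x$ among the visible $x\ge0$. If moreover $(x,t)\in\Delta$, the position is at most $9L+2\le10L$, so $(x,t)$ is visible. For $x<0$, argue in the same way with the rightmost $1$. This proves (a) and (b).

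Now suppose that $\Delta$ contains an error and $M_T=0$. By (a), there is a last time $t<T$ at which a visible error occurs, and then $M_{t+1}=M_T=0$. So our event is contained in
$$\bigcup_{(x,t)\text{ visible}}\{E_t(x)=1,\ M_{t+1}=0\}.$$

Given $\mathcal F_t$, the variable $E_t(x)$ is independent of the other terms of $M_{t+1}$, and its odds of being $1$ are at most $\varepsilon/(1-\varepsilon)\le2\varepsilon$. Switching it from $1$ to $0$ adds $g_{x,t}$ to $M_{t+1}$. Therefore
$$\mathbb P(E_t(x)=1,\ M_{t+1}=0)\le2\varepsilon\,\mathbb P(M_{t+1}=g_{x,t}).$$
For fixed $t$, (b) shows that the right side sums to at most $4\varepsilon$ over the visible $x$. Summing over the $5L$ values of $t$ proves the lemma. ∎

**Lemma 3 (an error occurs).** *If $\Phi Y_0$ has a $1$ in $[-11L,11L]$, then*
$$\mathbb P(\Delta\text{ contains no error})\le512\,L\Big(\frac5n+e^{-\varepsilon n}\Big)+e^{-\varepsilon n/48}.$$

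*Proof.* Let $y_t=\phi^tY_0$ be the error-free trajectory. Apply Lemma 1 with $\zeta=\lambda Y_0$ and $t_0=4L$. It gives a deterministic set
$$S\subset\{(x,t):|x|<13L,\ 3L<t<5L\}\subset\Delta$$
of $n$ points $z=(x,t)$ at which $v_z:=y_t[x]$ satisfies $\lambda(v_z)=1$. By (3), we can choose $u_z\in\mathbb F_2^3$ so that
$$J_z:=\mathbf 1\{N_z(u_z)\ne N_z(u_z+v_z)\}$$
has mean at least $\varepsilon/3$. Call $z=(x,t)\in S$ *ready* if $X_t[x]=u_z$, and let $G$ be the number of ready points.

*Step 1: many points are ready.* We have $X_{t+1}=\phi X_t+W_t$, where $W_t(x)=N_{x,t}(X_t[x])$. Given $\mathcal F_t$, the row $W_t$ is i.i.d. Bernoulli$(\delta)$, so the whole field $W$ is i.i.d. For a finite nonempty $A\subset\mathbb Z$, the symmetry of $\phi$ gives
$$\sum_{x\in A}X_t(x)=\text{constant}+\sum_{j=0}^{t-1}\sum_x(\phi^j\mathbf 1_A)(x)\,W_{t-1-j}(x).$$
Since $\phi^L\mathbf 1_A\ne0$, Lemma 1 shows that at least $n$ of the variables $W$ appear on the right when $t\ge2L$. So $\chi_{A,t}=(-1)^{\sum_{x\in A}X_t(x)}$ satisfies
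$$|\mathbb E\chi_{A,t}|\le(1-2\delta)^n\le e^{-\varepsilon n}\qquad(t\ge 2L).\tag{4}$$

For $z=(x,t)\in S$, expand
$$\psi_z:=\mathbf 1\{z\text{ ready}\}-\frac18=\frac18\sum_{\emptyset\ne A\subset\{x-1,x,x+1\}}\pm\chi_{A,t}.$$
If $z,z'$ lie in the same row at distance at least 3, their triples are disjoint, and (4) gives $|\mathbb E\psi_z\psi_{z'}|\le e^{-\varepsilon n}$. There are at most $5n$ other ordered pairs lying in a common row, and each contributes at most 1. As $S$ meets at most $2L$ rows, Cauchy–Schwarz over the rows gives
$$\mathbb E\,(G-n/8)^2\le2L\,(5n+n^2e^{-\varepsilon n}).$$
By Chebyshev's inequality,
$$\mathbb P(G<n/16)\le512\,L\,(5/n+e^{-\varepsilon n}).$$

*Step 2: many ready points produce an error.* Whether $z=(x,t)$ is ready is determined by $\mathcal F_t$. The variables $J_z$ in row $t$ are independent of each other and of $\mathcal F_t$. Conditioning row by row, we see that
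$$R=\prod_{z\text{ ready}}\frac{1-J_z}{1-\varepsilon/3}$$
has expectation at most 1.

Suppose that $\Delta$ contains no error. By (1) and induction on $t$, we have $Y_t[x]=y_t[x]$ for all $(x,t)\in\Delta$. Hence $J_z=E_t(x)=0$ at every ready point $z=(x,t)$, and $R\ge e^{\varepsilon G/3}$. Markov's inequality now gives
$$\mathbb P(\Delta\text{ contains no error},\ G\ge n/16)\le e^{-\varepsilon n/48}.$$
Together with Step 1, this proves the lemma, and hence the Proposition. ∎

## 4. Proof of the Theorem

What remains is the usual Peierls argument. By (2), choose $p_0\in[4/5,1)$ so that $4\eta^{1/160}\le1/3$ for all $p\ge p_0$ and all $F$ with $\varepsilon>0$.

Call a cell $(i,h)\in\mathbb Z\times\mathbb Z_{\ge0}$ *dead* if $\Phi Y_{hT}$ vanishes on $I+iL$. Start from $X_0=0$ and $X_0'=\mathbf 1_{10L\mathbb Z}$. The configuration $\Phi\mathbf 1_{\{0\}}$ is nonzero and supported in $[-4L-1,4L+1]$, so $\Phi Y_0$ is nonzero and $10L$-periodic. Thus no cell of height 0 is dead.

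The *parents* of $(i,h)$ are $(i\pm1,h-1)$. A *fault* is a dead cell whose parents are not both dead.

Condition on $\mathcal F_{(h-1)T}$. By the Proposition, translated in space and time, $(i,h)$ is a fault with probability at most $\eta$. Moreover, this event then depends only on the $N_{x,t}$ with $(h-1)T\le t<hT$ and $|x-iL|<20L$. So these events are conditionally independent when $i$ ranges over one residue class modulo 40. Given a finite set $B$ of cells, keep its most populated class and condition level by level. This yields
$$\mathbb P(\text{every cell of }B\text{ is a fault})\le\eta^{|B|/40}.\tag{5}$$

Suppose that $(0,H)$ is dead. Let $D$ be the smallest set of cells that contains $(0,H)$ and contains both parents of each of its non-fault members. Then $D$ is a finite set of dead cells, all with $i+h\equiv H \pmod 2$.

Around each $(i,h)\in D$, draw the diamond with corners $(i\pm1,h)$ and $(i,h\pm1)$, oriented counterclockwise. Cancel every side shared by two of these diamonds; such a side is traversed once in each direction. At each vertex, in-degree still equals out-degree. The top sides of the diamond of $(0,H)$ remain, so there is a closed directed path from $(0,H+1)$ with no repeated side. Let $\ell$ be its length.

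Exactly $\ell/2$ steps of this path go to the right. Each is an uncancelled lower side of a diamond. The cell of that diamond has a parent outside $D$, so it is a fault. A diamond has two lower sides, so the path determines at least $\ell/4$ distinct cells that must be faults. There are at most $4^\ell$ possible paths of length $\ell$, and (5) gives
$$\mathbb P\big((0,H)\text{ is dead}\big)\le\sum_{\ell\ge1}4^\ell\eta^{\ell/160}\le\frac12 .$$

If $(0,H)$ is not dead, then $X_{HT}$ and $X'_{HT}$ differ somewhere in $[-15L,15L]$. By translation invariance of the maps $F_{x,t}$, they differ at any given site with probability at most $\rho_{HT}$. Hence
$$\rho_{HT}\ge\frac1{2(30L+1)}\qquad\text{for all }H\ge0 .$$
Since $\rho_t$ is non-increasing, the same bound holds for every $\rho_t$. ∎

**Remark.** Let $F$ be the map $(a,b,c)\mapsto a+c$ with probability $1-2\delta$, and each of the two constant maps with probability $\delta$. Then $X_t^\xi(0)$ is an affine function of $\xi$. Followed backwards in time, the set of variables on which it depends evolves by rule 90, with each $1$ deleted independently with probability $2\delta$ before each step. So $\rho_t$ is the probability that this process, started from a single $1$, survives to time $t$. The argument above therefore also reproves the survival of rule 90 under small random deletions, due to Bramson and Neuhauser [3].
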